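\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bZ}{\bm{Z}}

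\title{On a short proof of Gaussian approximation for the sparse spectral norm of large random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Xu and Zhou [\emph{Bernoulli} \textbf{24} (2018) 1787--1833] approximated the law of a sparse version of Roy's largest root statistic by that of a Gaussian maximum. We prove their theorem from calculus and three textbook facts about Gaussian variables, without coupling, chaining, truncation or a quoted central limit theorem. The proof rests on two points: (i) the discretization error can be kept as a deterministic factor; (ii) in Lindeberg's method with a product of Gumbel distribution functions as test function, one integration by parts disposes of the cubic term. For every sparsity level $s\ge2$ we obtain the published bound, with an absolute constant and no added hypothesis, and improve its exponent from $1/8$ to $1/6$. For $s=1$ the statement is false without some dependence on the variances, and we prove it with a constant that depends only on the largest one.
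\end{abstract}

\section{Introduction}\label{sec:intro}

Many procedures in multivariate analysis are calibrated by the law of an extreme sample eigenvalue. For Gaussian data, \citet{And63} found this law asymptotically in fixed dimension, and \citet{Joh01} did so in growing dimension under identity covariance. \citet{HXZ18} treated sub-Gaussian data with a general covariance matrix. Given independent copies $\bX_1,\ldots,\bX_n$ of a centered vector $\bX\in\R^d$ with covariance $\bSigma$, they studied
\begin{equation}\label{eq:stat}
\widehat Q_{\max}=\sup_{\|\bv\|_2=1,\ \|\bv\|_0\le s}\bigg|\frac{\sqrt n\,\bv^\T(\widehat{\bSigma}-\bSigma)\bv}{\bv^\T\bSigma\bv}\bigg|,
\qquad \widehat{\bSigma}=\frac1n\sum_{i=1}^n\bX_i\bX_i^\T,
\end{equation}
which is Roy's statistic when $s=d$. Their main result (Theorem 2.1 there) bounds the Kolmogorov distance between $\widehat Q_{\max}$ and a Gaussian maximum indexed by a net. Its proof controls the discretization error through the empirical process bounds of \citet{Ada08} and \citet{Men10} and the majorizing measure theorem. It then applies the coupling of \citet{CCK14} and the anti-concentration inequality of \citet{CCK15}.

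Today one would discretize and quote a high-dimensional central limit theorem. Increasingly sharp ones are due to \citet{CCK13,CCK17}, \citet{CCKK22}, \citet{GZ26}, \citet{LM26} and \citet{CCKK26}. Their bounds degenerate when a coordinate has small variance. Related work on the spectral norm also imposes nondegeneracy conditions \citep{Lop22,Gie23}. Closest to our needs is \citet{Vij26}, who bounded the density of a Gaussian maximum using only the largest variance, and combined this with existing couplings \citep[see][]{Koi21} to get a central limit theorem. Each of these routes leaves the comparison with the Gaussian law to a substantial imported theorem.

Here we prove every step, including that comparison. Two simplifications make this possible. First, passing to the net changes $\widehat Q_{\max}$ by a factor $1+O(1/n)$, and such a factor barely changes the law of a Gaussian maximum. No tail bound for $\widehat Q_{\max}$ is therefore needed. Second, the comparison takes one pass of the swapping argument of \citet{Lin22}, applied to the function $\exp(-\sum_je^{x_j})$. We also observe that for $s\ge2$ the largest variance is automatically at least $1/2$, which is what makes an absolute constant possible.

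\subsection{Notation}

The letter $C$ denotes absolute constants that may change from line to line. Let $\V$ be the set of unit vectors in $\R^d$ with at most $s$ nonzero entries. An $\epsilon$-net is a finite subset of $\V$ that has a point within Euclidean distance $\epsilon$ of each point of $\V$. Put $\|\bv\|_{\bSigma}=(\bv^\T\bSigma\bv)^{1/2}$. As \eqref{eq:stat} presupposes, this is positive on $\V$. Following \citet{HXZ18}, we set
\[
\gamma_s=\frac{\max_{\bv\in\V}\|\bv\|_{\bSigma}}{\min_{\bv\in\V}\|\bv\|_{\bSigma}},
\qquad \gamma_n(s,d)=s\log(\gamma_s ed/s)\vee s\log n .
\]
For a symmetric matrix $\Ab$ and a nonzero $s$-sparse vector $\bv$, write
\[
q_{\Ab}(\bv)=\frac{\bv^\T\Ab\bv}{\bv^\T\bSigma\bv},\qquad Q(\Ab)=\sup_{\bv\in\V}|q_{\Ab}(\bv)| .
\]
The standard normal density and upper tail are $\phi$ and $\bar\Phi$. We write $\partial_{\ba}$ for the derivative along a vector $\ba$, and $\partial_j,\partial_{jk},\partial_{jkl}$ for partial derivatives.

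\subsection{Structure of the paper}

Section~\ref{sec:main} states the theorem, the three lemmas behind it, and a consequence for the bootstrap. Section~\ref{sec:disc} comments on their scope. All proofs are in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

We work under the two assumptions of \citet{HXZ18}.

\begin{assumption}\label{as:1}
We have $\bX=\bSigma^{1/2}\bU$, where $\bU$ is centered with identity covariance and $K_1:=\sup_{\|\bu\|_2=1}\|\bu^\T\bU\|_{\psi_2}$ is finite. Here $\|Y\|_{\psi_2}=\inf\{c>0:\E e^{Y^2/c^2}\le2\}$.
\end{assumption}

\begin{assumption}\label{as:2}
The vectors $\bX_1,\ldots,\bX_n$ are independent copies of $\bX$.
\end{assumption}

Define
\[
K_2=K_1^2+1,\qquad R_{\bv}=\frac{\bv^\T(\bX\bX^\T-\bSigma)\bv}{\bv^\T\bSigma\bv},\qquad \sigma=\sup_{\bv\in\V}(\E R_{\bv}^2)^{1/2}.
\]

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:1} and \ref{as:2} hold. Let $\{\bv_1,\ldots,\bv_p\}$ be any $(n\gamma_s)^{-1}$-net, and let $(G_1,\ldots,G_p)$ be centered Gaussian with $\E(G_jG_k)=\E(R_{\bv_j}R_{\bv_k})$. Put $L=\log(2pn)$ and
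\[
\rho=\sup_{t\ge0}\Big|\P(\widehat Q_{\max}\le t)-\P\Big(\max_{j\le p}|G_j|\le t\Big)\Big| .
\]
If $\sigma=0$, then $\rho=0$. Otherwise
\begin{equation}\label{eq:new}
\rho\le C\Big(\frac{K_2}{\sigma}\Big)^{2/3}\Big(\frac{L^9}{n}\Big)^{1/6}.
\end{equation}
If $s\ge2$, then $\sigma^2\ge1/2$ and
\begin{equation}\label{eq:old}
\rho\le CK_2^2\,\frac{\{\gamma_n(s,d)\vee\log p\}^{9/8}}{n^{1/8}} .
\end{equation}
If $s=1$, then \eqref{eq:old} holds whenever $\sigma\ge K_2^{-3}$, and it holds for every $\sigma>0$ with $C\sigma^{-1/2}$ in place of $C$.
\end{theorem}

Inequality \eqref{eq:old} is Theorem 2.1 of \citet{HXZ18}, where it is stated for all $s$. Some qualification at $s=1$ is unavoidable.

\begin{remark}\label{rem:counter}
Let $d=s=1$. Let $X$ be symmetric, with $X^2$ equal to $0$ or $2$ with probability $1/(2n^2)$ each, and equal to $1$ otherwise. Then $\E X^2=1$, $K_1^2\le2/\log2$ and $p=2$, so the right side of \eqref{eq:old} tends to zero. But $\P(\widehat Q_{\max}=0)\ge1-1/n$, while $G_1$ has variance $n^{-2}>0$. Taking $t=0$ gives $\rho\ge1-1/n$.

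In the original proof the variances enter through an anti-concentration constant that depends on $\min_j\E G_j^2$. A lower bound on $\sigma$ is thus less than that proof uses. The difference matters even for independent Rademacher coordinates, where $R_{\bv}=0$ for every coordinate vector $\bv$.
\end{remark}

The proof of Theorem~\ref{thm:main} has three ingredients. The first is deterministic. It follows the net argument of \citet[Lemma 2.2]{HXZ18}, which compares vectors with a common support, and adds a step to cover arbitrary nets.

\begin{lemma}\label{lem:net}
Let $0<\epsilon<1$ and let $\mathcal N$ be an $\epsilon$-net. For every symmetric matrix $\Ab$,
\[
(1-8\gamma_s\epsilon)\,Q(\Ab)\le\max_{\bw\in\mathcal N}|q_{\Ab}(\bw)|\le Q(\Ab).
\]
\end{lemma}

The second compares a sum with its Gaussian counterpart on the test functions
\[
h_\tau(\bx)=\exp\Big(-\sum_{j=1}^me^{x_j-\tau}\Big),\qquad \bx\in\R^m,\ \tau\in\R .
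\]

\begin{lemma}\label{lem:swap}
Let $m\ge2$, and let $\bR_1,\ldots,\bR_n$ be independent copies of a centered vector $\bR=(R_1,\ldots,R_m)$ with $\max_j\E e^{|R_j|/K}\le6$. Let $\bG$ be centered Gaussian with the covariance of $\bR$. Put $L=\log(mn)$ and assume $n\ge256L^3$. Then for all $\beta>0$ and $\tau\in\R$,
\[
\Big|\E h_\tau\Big(\frac{\beta}{\sqrt n}\sum_{i=1}^n\bR_i\Big)-\E h_\tau(\beta\bG)\Big|\le CK^2\beta^2\sqrt{L/n}.
\]
\end{lemma}

A direct bound on the cubic Taylor term would give $K^3\beta^3/\sqrt n$ here, which is too weak for \eqref{eq:old}. Integrating by parts against the Gaussian summands already swapped in replaces one factor $K\beta$ by $\sqrt L$.

The devices in this lemma have precedents. The function $h_\tau$ is a function of the soft maximum, which \citet{Cha05} used in Lindeberg's method, and the stability of its weights is used in \citet{CCK13}. Bounds made of a second-order and a fourth-order term were obtained with exchangeable pairs by \citet{FK21} and \citet{CCKK22}. \citet{CCKK26} and \citet{SZ26} integrate by parts twice to reach sharp rates, which calls for delicate weighted estimates. After a single integration, only the expected maximum of Gaussian variables is needed.

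The third ingredient is anti-concentration. Up to constants, both parts are due to \citet[Sections 2.1 and 2.2]{Vij26}, as is the deduction of (ii) from (i). Our proof of (i) recasts the surface area argument of \citet{Naz03} as a conditioning on one coordinate, in the spirit of \citet{CCK15}.

\begin{lemma}\label{lem:anti}
Let $\bG$ be a centered Gaussian vector in $\R^m$, $m\ge2$. Put $M=\max_jG_j$ and $\ell=2+4\log m$, and let $t<t'$.
\begin{itemize}
\item[(i)] If $t>0$, then $\P(t<M\le t')\le\ell\,(t'-t)/t$.
\item[(ii)] If the negative of each coordinate of $\bG$ is also a coordinate, and $\bar\sigma^2:=\max_j\E G_j^2>0$, then $\P(t<M\le t')\le(\ell+1)(t'-t)/\bar\sigma$.
\end{itemize}
\end{lemma}

The same argument covers the multiplier bootstrap. Let $\xi_1,\ldots,\xi_n$ be independent standard normal variables, independent of the data, and set
\[
\widehat B_{\max}=Q\Big(n^{-1/2}\sum_{i=1}^n\xi_i(\bX_i\bX_i^\T-\bSigma)\Big).
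\]

\begin{theorem}\label{thm:boot}
Suppose that Assumptions \ref{as:1} and \ref{as:2} hold and $\sigma>0$. Then
\[
\E\sup_{t\ge0}\big|\P(\widehat Q_{\max}\le t)-\P(\widehat B_{\max}\le t\mid\bX_1,\ldots,\bX_n)\big|
\le C\Big(\frac{K_2}{\sigma}\Big)^{2/3}\Big(\frac{\gamma_n^9(s,d)}{n}\Big)^{1/6}.
\]
\end{theorem}

If $K_2/\sigma$ is bounded and $\gamma_n(s,d)=o(n^{1/9})$, then by Markov's inequality the supremum exceeds $\gamma_n^{9/8}(s,d)/n^{1/8}$ with probability $o(1)$. This is the conclusion of Theorem 2.2 of \citet{HXZ18}.

\section{Discussion}\label{sec:disc}

Our aim has been a short and complete proof, and the rate in \eqref{eq:new} is not the best available. Quoting the central limit theorem of \citet{Vij26} in place of Lemma~\ref{lem:swap} would lower the power of $L$. When all variances are bounded below, the results of \citet{LM26} and \citet{CCKK26} bring the power of $n$ close to $-1/2$. Both improvements rest on longer arguments. We have not revisited the non-normalized statistic or the two-sample test of \citet{HXZ18}.

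\section{Proofs}\label{sec:proofs}

The standard facts that we use are listed in Section~\ref{sec:aux}. Theorem~\ref{thm:main} and its lemmas need only those in Lemma~\ref{lem:facts}.

\subsection{Proof of the main results}

\subsubsection{Proof of Theorem \ref{thm:main}}

We bound the moments, smooth the distribution functions, and then apply Lemma~\ref{lem:swap}. If $\sigma=0$, both maxima vanish almost surely, so assume $\sigma>0$.

\medskip\noindent\textbf{Step I.}
We have $R_{\bv}=(\bu^\T\bU)^2-1$ for the unit vector $\bu=\bSigma^{1/2}\bv/\|\bv\|_{\bSigma}$. Hence $\E e^{|R_{\bv}|/K_2}\le2e<6$, and in particular $\sigma\le CK_2$. Since $\rho\le1$, we may therefore assume $n\ge256L^9$ in proving \eqref{eq:new}. Note that $L\ge1$ because $p\ge2$. Lemma~\ref{lem:net} thus applies to our net, with the factor $\kappa:=1-8/n\ge1/2$.

Let $\bar\sigma^2=\max_j\E G_j^2$. Fix $\bv\in\V$ and apply Lemma~\ref{lem:net} to $\Ab=\E\{R_{\bv}(\bX\bX^\T-\bSigma)\}$, for which $q_{\Ab}(\bw)=\E(R_{\bv}R_{\bw})$. This gives
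\[
\tfrac12\E R_{\bv}^2\le\max_j|\E(R_{\bv}R_{\bv_j})|\le\bar\sigma\,(\E R_{\bv}^2)^{1/2},
\]
so $\bar\sigma\ge\sigma/2$.

\medskip\noindent\textbf{Step II.}
Let $m=2p$, so that $L=\log(mn)$. For symmetric $\Ab$, let $\bq(\Ab)\in\R^m$ list the numbers $\pm q_{\Ab}(\bv_j)$. Let $\bG\in\R^m$ list the variables $\pm G_j$ in the same order, and put $F(t)=\P(\max_j|G_j|\le t)$.

The sum $\sum_je^{x_j-\tau}$ is at most $1/n$ if $\max_jx_j\le\tau-L$, and at least $n$ if $\max_jx_j>\tau+L$. Therefore
\begin{equation}\label{eq:sandwich}
\ind\{\max_jx_j\le\tau-L\}-1/n\ \le\ h_\tau(\bx)\ \le\ \ind\{\max_jx_j\le\tau+L\}+1/n .
\end{equation}
Let $\Ab$ be any random symmetric matrix, let $\beta>0$, and put
\[
D=\sup_\tau\big|\E h_\tau(\beta\bq(\Ab))-\E h_\tau(\beta\bG)\big| .
\]
For $t\ge0$, use Lemma~\ref{lem:net} and then \eqref{eq:sandwich}, with $\tau=\beta t+L$ and with $\tau=\beta\kappa t-L$:
\begin{align*}
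\P\{Q(\Ab)\le t\}&\le\P\{\|\bq(\Ab)\|_\infty\le t\}\le F(t+2L/\beta)+D+2/n,\\
\P\{Q(\Ab)\le t\}&\ge\P\{\|\bq(\Ab)\|_\infty\le\kappa t\}\ge F(\kappa t-2L/\beta)-D-2/n .
\end{align*}
By Lemma~\ref{lem:anti}(i), $F(t)-F(\kappa t)\le CL/n$. By Lemma~\ref{lem:anti}(ii) and Step I, $F$ is Lipschitz with constant $CL/\sigma$. Hence
\begin{equation}\label{eq:smooth}
\sup_{t\ge0}\big|\P\{Q(\Ab)\le t\}-F(t)\big|\le D+\frac{CL^2}{\beta\sigma}+\frac{CL}{n}.
\end{equation}

\medskip\noindent\textbf{Step III.}
Take $\Ab=\sqrt n(\widehat{\bSigma}-\bSigma)$. Then $Q(\Ab)=\widehat Q_{\max}$ and $\bq(\Ab)=n^{-1/2}\sum_i\bR_i$, where $\bR_i=\bq(\bX_i\bX_i^\T-\bSigma)$. Lemma~\ref{lem:swap} gives $D\le CK_2^2\beta^2\sqrt{L/n}$. With
\[
\beta=L^{1/2}n^{1/6}(K_2^2\sigma)^{-1/3},
\]
each term on the right of \eqref{eq:smooth} is at most $C(K_2/\sigma)^{2/3}L^{3/2}n^{-1/6}$. This proves \eqref{eq:new}.

Now let $s\ge2$. Choose $\bw_1,\bw_2$ supported on $\{1,2\}$ and orthonormal for the inner product given by $\bSigma$, and put $Y_k=\bw_k^\T\bX$. Every vector $\bw_1\cos\theta+\bw_2\sin\theta$ is a multiple of a point of $\V$, and $\E(Y_1^2+Y_2^2)=2$. So
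\[
\sigma^2\ge\frac1{2\pi}\int_0^{2\pi}\E(Y_1\cos\theta+Y_2\sin\theta)^4\,d\theta-1=\frac38\,\E(Y_1^2+Y_2^2)^2-1\ge\frac12 .
\]
Finally, $\min(1,x^{1/6})\le x^{1/8}$ for $x\ge0$, so \eqref{eq:new} yields $\rho\le C(K_2/\sigma)^{1/2}L^{9/8}n^{-1/8}$ for every $s$. Since $K_2\ge1$ and $L\le3\{\gamma_n(s,d)\vee\log p\}$, all the assertions about \eqref{eq:old} follow. \qed

\subsubsection{Proof of Theorem \ref{thm:boot}}

Apply Lemma~\ref{lem:facts2}(a) to each of the $\binom ds\le(ed/s)^s$ supports. This gives an $(n\gamma_s)^{-1}$-net with $L\le C\gamma_n(s,d)$. We keep the notation above and again assume $n\ge256L^9$.

Conditionally on the data, apply \eqref{eq:smooth} to $\Ab=n^{-1/2}\sum_i\xi_i(\bX_i\bX_i^\T-\bSigma)$. The vector $\bq(\Ab)$ is then centered Gaussian with covariance $n^{-1}\sum_i\bR_i\bR_i^\T$. By Lemma~\ref{lem:facts2}(b) and \eqref{eq:hess} below, $D\le\beta^2\max_{j,k}|\Delta_{jk}|$, where
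\[
\Delta_{jk}=\frac1n\sum_{i=1}^n\{R_{ij}R_{ik}-\E(R_{ij}R_{ik})\}.
\]
The exponential moment bound in Step I gives $(\E|R_{ij}R_{ik}|^r)^{1/r}\le CK_2^2r^2$ for $r\ge1$. So Lemma~\ref{lem:facts2}(c) with $r=L$ yields
\[
\E\max_{j,k}|\Delta_{jk}|\le m^{2/L}\max_{j,k}(\E|\Delta_{jk}|^L)^{1/L}\le CK_2^2\big(\sqrt{L/n}+L^3/n\big)\le CK_2^2\sqrt{L/n}.
\]
Thus $\E D$ obeys the bound used in Step III. The same choice of $\beta$, together with \eqref{eq:new} and the triangle inequality, finishes the proof. \qed

\subsection{Proofs of the supporting lemmas}

\subsubsection{Proof of Lemma \ref{lem:net}}

Write $Q=Q(\Ab)$. First let $\bx\in\V$, and let $\bz\ne\bm0$ be supported within the support of $\bx$. On the vectors supported there, $\|\cdot\|_{\bSigma}$ is a Euclidean norm, and the symmetric bilinear form given by $\Ab$ has norm at most $Q$ with respect to it. With $\bar{\bx}=\bx/\|\bx\|_{\bSigma}$ and $\bar{\bz}=\bz/\|\bz\|_{\bSigma}$, we get
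\begin{equation}\label{eq:lip}
|q_{\Ab}(\bx)-q_{\Ab}(\bz)|=|(\bar{\bx}+\bar{\bz})^\T\Ab(\bar{\bx}-\bar{\bz})|
\le2Q\cdot\frac{2\|\bx-\bz\|_{\bSigma}}{\|\bx\|_{\bSigma}}\le4\gamma_sQ\,\|\bx-\bz\|_2 .
\end{equation}

Given $\bv\in\V$, choose $\bw\in\mathcal N$ with $\|\bv-\bw\|_2\le\epsilon$. Let $\bz$ agree with $\bv$ on the support of $\bw$ and vanish elsewhere. The vectors $\bv-\bz$ and $\bz-\bw$ have disjoint supports and sum to $\bv-\bw$, so each has length at most $\epsilon$. In particular $\bz\ne\bm0$. Applying \eqref{eq:lip} with $\bx=\bv$ and with $\bx=\bw$ gives $|q_{\Ab}(\bv)|\le|q_{\Ab}(\bw)|+8\gamma_s\epsilon Q$. Taking the supremum over $\bv$ proves the first inequality, and the second holds because $\mathcal N\subset\V$. \qed

\subsubsection{Proof of Lemma \ref{lem:swap}}

By scaling, take $K=1$. Write $h=h_\tau$ and $\alpha=\beta/\sqrt n$, so that the claimed bound is $C\alpha^2\sqrt{nL}$. Since $0\le h\le1$, we may assume $\alpha^2\sqrt{nL}\le1$. The condition $n\ge256L^3$ then gives $L\ge1$ and $4\alpha\le1/L$.

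\medskip\noindent\emph{Derivatives.}
Write $h=e^{-y}$ with $y(\bx)=\sum_je^{x_j-\tau}$. The weights $\pi_j(\bx)=e^{x_j-\tau}/y(\bx)$ sum to one. We have $\partial_{jk}h=(y^2\pi_j\pi_k-y\pi_j\ind\{j=k\})e^{-y}$, so
\begin{equation}\label{eq:hess}
\sum_{j,k}|\partial_{jk}h|\le(y^2+y)e^{-y}\le1 .
\end{equation}
For $1\le k\le4$, Jensen's inequality gives $|\partial_{\ba}^ky|=y\,|\sum_j\pi_ja_j^k|\le y\,(\sum_j\pi_ja_j^4)^{k/4}$. By the chain rule, $\partial_{\ba}^kh$ is $e^{-y}$ times a fixed linear combination of products of such derivatives, of total order $k$. The functions $y^ie^{-y}$ are bounded, so
\begin{equation}\label{eq:der}
|\partial_{\ba}^kh(\bx)|\le C\Big(\sum_j\pi_j(\bx)a_j^4\Big)^{k/4},\qquad1\le k\le4 .
\end{equation}
Moreover $\pi_j(\bx+u\ba)\le e^{2\|\ba\|_\infty}\pi_j(\bx)$ for $0\le u\le1$. Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
\Big|h(\bx+\ba)-\sum_{k=0}^3\frac{\partial_{\ba}^kh(\bx)}{k!}\Big|\le C\sum_j\pi_j(\bx)\,a_j^4\,e^{2\|\ba\|_\infty}.
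\end{equation}
Let $\bW$ be $\bR$ or $\bG$. In both cases $\E e^{|W_j|}\le C$, and so
\[
\E e^{4\alpha\|\bW\|_\infty}\le\big(\E e^{\|\bW\|_\infty}\big)^{1/L}\le(Cm)^{1/L}\le C .
\]
By the Cauchy--Schwarz inequality, for fixed $\bx$ and $\ba=\alpha\bW$, the right side of \eqref{eq:taylor} has expectation at most $C\alpha^4$.

\medskip\noindent\emph{Swapping.}
Let $\bG'$ be a copy of $\bG$, and take $\bR,\bR_1,\ldots,\bR_n,\bG,\bG'$ independent. For $0\le r<n$, put
\[
\bZ_r=\alpha\big(\bR_1+\cdots+\bR_{n-1-r}+\sqrt r\,\bG'\big).
\]
Since $\sqrt r\,\bG'+\bG$ has the law of $\sqrt{r+1}\,\bG'$, the difference to be bounded is the telescoping sum
\[
\sum_{r=0}^{n-1}\big\{\E h(\bZ_r+\alpha\bR)-\E h(\bZ_r+\alpha\bG)\big\}.
\]
Expand both terms around $\bZ_r$ by \eqref{eq:taylor}. The terms of order at most two cancel, and $\bG$ has zero third moments. Up to an error of at most $Cn\alpha^4$, the sum therefore equals $\frac16\sum_rT_r$, where
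\[
T_r=\alpha^3\,\E\,\partial_{\bR}^3h(\bZ_r)=\alpha^3\sum_{j,k,l}\E(R_jR_kR_l)\,\E\,\partial_{jkl}h(\bZ_r).
\]

\medskip\noindent\emph{The cubic term.}
By \eqref{eq:der} and independence, $|T_0|\le C\alpha^3$. For $r\ge1$, extend $\bG'$ to a centered Gaussian vector $(\bG',(\zeta_{jk})_{j,k})$ that is independent of the $\bR_i$ and has the covariance matrix of $(\bR,(R_jR_k)_{j,k})$. Then $\E(\zeta_{jk}G'_l)=\E(R_jR_kR_l)$ and $\E\zeta_{jk}^2\le C$. Gaussian integration by parts, conditionally on the $\bR_i$, gives
\[
\E\{\zeta_{jk}\,\partial_{jk}h(\bZ_r)\}=\alpha\sqrt r\sum_l\E(R_jR_kR_l)\,\E\,\partial_{jkl}h(\bZ_r).
\]
Sum over $j,k$ and use \eqref{eq:hess} and Lemma~\ref{lem:facts}(b):
\[
|T_r|=\frac{\alpha^2}{\sqrt r}\Big|\E\sum_{j,k}\zeta_{jk}\,\partial_{jk}h(\bZ_r)\Big|\le\frac{\alpha^2}{\sqrt r}\,\E\max_{j,k}|\zeta_{jk}|\le C\alpha^2\sqrt{L/r}.
\]
The total is at most $C(\alpha^2\sqrt{nL}+\alpha^3+n\alpha^4)$. Since $\alpha^2\sqrt{nL}\le1$, the first term dominates. \qed

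\subsubsection{Proof of Lemma \ref{lem:anti}}

(i) Since $t>0$, coordinates of variance zero may be discarded. Let $\sigma_j^2=\E G_j^2$, and put $g_j=G_j/\sigma_j$, $t_j=t/\sigma_j$ and $\eta=(t'-t)/t$. Let $J$ be the smallest index maximizing $g_j-t_j$. The events $E_j=\{J=j,\ g_j>t_j\}$ partition $\{M>t\}$, so
\begin{equation}\label{eq:part}
\P(t<M\le t')\le\sum_j\P\big(E_j\cap\{g_j\le(1+\eta)t_j\}\big).
\end{equation}
Fix $j$, let $c_k=\E(g_jg_k)$, and condition on the residuals $(g_k-c_kg_j)_k$, which are independent of $g_j$. As $c_k\le1$, each difference $g_j-g_k$ is now a nondecreasing function of $g_j$. Up to an endpoint, $E_j$ is therefore a half-line $\{g_j>a\}$ with $t_j\le a\le\infty$. Its conditional probability is $\bar\Phi(a)$. The conditional probability of the $j$th event in \eqref{eq:part} is zero if $a=\infty$, and otherwise is at most
\[
\int_a^{(1+\eta)a}\phi(x)\,dx\le\eta\,a\phi(a)\le\eta\big\{(1+4\log m)\bar\Phi(a)+1/m\big\}.
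\]
The last step uses Lemma~\ref{lem:facts}(c) if $a^2\le4\log m$, and $a\phi(a)\le e^{-a^2/4}\le1/m$ if not. Take expectations and sum over $j$. Since $\sum_j\P(E_j)\le1$, the result is at most $\eta\ell$.

\medskip
(ii) By scaling and relabeling, let $\E G_1^2=\bar\sigma^2=1$. Put $b_j=\E(G_jG_1)\in[-1,1]$. For $|u|<1$, the variable
\[
M_u=\max_j\frac{G_j-b_jG_1}{1-b_ju}
\]
is a maximum of $m$ centered Gaussian variables and is independent of $G_1$. Let $t>0$. The event $M\le t$ forces $|G_1|\le t$, and given $G_1=tu$ it is the event $M_u\le t$. Thus
\begin{equation}\label{eq:slice}
\P(M\le t)=\int_{-1}^1t\,\phi(tu)\,\P(M_u\le t)\,du .
\end{equation}
Using $\phi(t'u)\le\phi(tu)\le1/2$ and applying (i) to $M_u$, we get
\[
\P(t<M\le t')\le\int_{-1}^1\phi(tu)\big\{(t'-t)+t\,\P(t<M_u\le t')\big\}\,du\le(1+\ell)(t'-t).
\]
If $t\le0$, it suffices to note that $\P(M\le0)=0$ and that \eqref{eq:slice} gives $\P(M\le t')\le t'$ for $t'>0$. \qed

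\subsection{Auxiliary lemmas}\label{sec:aux}

The first lemma records Gaussian integration by parts, the Gaussian maximal inequality and the classical bound on Mills' ratio.

\begin{lemma}\label{lem:facts}
Let $(\zeta,G_1,\ldots,G_N)$ be a centered Gaussian vector, possibly degenerate, and let $\bG=(G_1,\ldots,G_N)$.
\begin{itemize}
\item[(a)] If $f$ is $C^1$ with bounded gradient, then $\E\{\zeta f(\bG)\}=\sum_l\E(\zeta G_l)\,\E\,\partial_lf(\bG)$.
\item[(b)] $\E\max_j|G_j|\le\{2\log(2N)\max_j\E G_j^2\}^{1/2}$.
\item[(c)] $a\phi(a)\le(1+a^2)\bar\Phi(a)$ for $a>0$.
\end{itemize}
\end{lemma}

The second lemma is used only for Theorem~\ref{thm:boot}. Part (a) is the volumetric bound \citep[Lemma 5.2]{Ver10}. Part (b) follows by differentiating $u\mapsto\E f(\sqrt u\,\bG+\sqrt{1-u}\,\bG')$ for independent $\bG,\bG'$ and using Lemma~\ref{lem:facts}(a). Part (c) is Rosenthal's inequality in the form of \citet[Theorem 4.1]{Pin94}.

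\begin{lemma}\label{lem:facts2}
\leavevmode
\begin{itemize}
\item[(a)] For $0<\epsilon\le1$, the unit sphere of $\R^s$ is covered by at most $(3/\epsilon)^s$ balls of radius $\epsilon$ centered on the sphere.
\item[(b)] Let $\bG,\bG'$ be centered Gaussian vectors whose covariance matrices differ entrywise by at most $\Delta$. If $f$ is $C^2$ with bounded first and second derivatives, then $|\E f(\bG)-\E f(\bG')|\le\frac12\Delta\sup_{\bx}\sum_{j,k}|\partial_{jk}f(\bx)|$.
\item[(c)] For centered i.i.d.\ variables $Y_1,\ldots,Y_n$ and $r\ge2$,
\[
\Big(\E\Big|\sum_{i=1}^nY_i\Big|^r\Big)^{1/r}\le C\big\{(rn\,\E Y_1^2)^{1/2}+r\,(n\,\E|Y_1|^r)^{1/r}\big\}.
\]
\end{itemize}
\end{lemma}

\begin{thebibliography}{99}

\bibitem[Adamczak(2008)]{Ada08}
Adamczak, R. (2008). A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \emph{Electron. J. Probab.} \textbf{13} 1000--1034.

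\bibitem[Anderson(1963)]{And63}
Anderson, T. W. (1963). Asymptotic theory for principal component analysis. \emph{Ann. Math. Statist.} \textbf{34} 122--148.

\bibitem[Chatterjee(2005)]{Cha05}
Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

\bibitem[Chernozhukov et~al.(2013)]{CCK13}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} \textbf{41} 2786--2819.

\bibitem[Chernozhukov et~al.(2014)]{CCK14}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Gaussian approximation of suprema of empirical processes. \emph{Ann. Statist.} \textbf{42} 1564--1597.

\bibitem[Chernozhukov et~al.(2015)]{CCK15}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab. Theory Related Fields} \textbf{162} 47--70.

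\bibitem[Chernozhukov et~al.(2017)]{CCK17}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} \textbf{45} 2309--2352.

\bibitem[Chernozhukov et~al.(2022)]{CCKK22}
Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} \textbf{50} 2562--2586.

\bibitem[Chernozhukov et~al.(2026)]{CCKK26}
Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem[Fang and Koike(2021)]{FK21}
Fang, X. and Koike, Y. (2021). High-dimensional central limit theorems by Stein's method. \emph{Ann. Appl. Probab.} \textbf{31} 1660--1686.

\bibitem[Gao and Zhang(2026)]{GZ26}
Gao, Z. and Zhang, W. (2026). Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.

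\bibitem[Giessing(2023)]{Gie23}
Giessing, A. (2023). Gaussian and bootstrap approximations for suprema of empirical processes. arXiv:2309.01307.

\bibitem[Han et~al.(2018)]{HXZ18}
Han, F., Xu, S. and Zhou, W.-X. (2018). On Gaussian comparison inequality and its application to spectral analysis of large random matrices. \emph{Bernoulli} \textbf{24} 1787--1833. Statements are cited from arXiv:1607.01853.

\bibitem[Johnstone(2001)]{Joh01}
Johnstone, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} \textbf{29} 295--327.

\bibitem[Koike(2021)]{Koi21}
Koike, Y. (2021). Notes on the dimension dependence in high-dimensional central limit theorems for hyperrectangles. \emph{Jpn. J. Stat. Data Sci.} \textbf{4} 257--297.

\bibitem[Lindeberg(1922)]{Lin22}
Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} \textbf{15} 211--225.

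\bibitem[Lopes(2022)]{Lop22}
Lopes, M. E. (2022). Improved rates of bootstrap approximation for the operator norm: a coordinate-free approach. arXiv:2208.03050.

\bibitem[Lopes and Masini(2026)]{LM26}
Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

\bibitem[Mendelson(2010)]{Men10}
Mendelson, S. (2010). Empirical processes with a bounded $\psi_1$ diameter. \emph{Geom. Funct. Anal.} \textbf{20} 988--1027.

\bibitem[Nazarov(2003)]{Naz03}
Nazarov, F. (2003). On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. \textbf{1807} 169--187. Springer.

\bibitem[Pinelis(1994)]{Pin94}
Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} \textbf{22} 1679--1706.

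\bibitem[Su and Zhao(2026)]{SZ26}
Su, Z.-Y. and Zhao, Y.-K. (2026). Sharp high-dimensional self-normalized central limit theorems. arXiv:2611.31060.

\bibitem[Vershynin(2010)]{Ver10}
Vershynin, R. (2010). Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.

\bibitem[Vijaykumar(2026)]{Vij26}
Vijaykumar, S. (2026). A scale-free density bound for Gaussian maxima. arXiv:2605.29066.

\end{thebibliography}

\end{document}
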